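\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wS}{\widetilde S}
\newcommand{\wE}{\widetilde E}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{Irrational pencils of ample rank one\\ on surfaces with $p_g=q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an irrational pencil of genus $g$ on a surface $S$ of Albanese general type with $p_g=q=2$, and let $r$ be the rank of the ample part of $f_*\omega_S$. We classify all the pencils with $r=1$, isotrivial or not: there are five types. For $r\geq 2$ we prove that $4(g-1)\leq 9r$.
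\end{abstract}

\head{INTRODUCTION}

Zucconi \cite{Z} proposed a classification of the irrational pencils on the surfaces of general type with $p_g=q=2$. These invariants are the first open case with $\chi=1$: the surfaces with $p_g=q\geq 3$ are known \cite{De}, \cite{HP}, \cite{Pi2}, while for $p_g=q=2$ the classification has reached $K^2\leq 6$ \cite{DJZ}.

The case where the Albanese image is a curve is settled in \cite{Z} and \cite{Pe}. So let $S$ be a minimal complex surface of general type with $p_g=q=2$ whose Albanese morphism $\alpha:S\to A$ is surjective, of degree $d$. An irrational pencil is then a fibration $f:S\to E$ over an elliptic curve. If its general fiber $F$ has genus $g$, then by \cite{PP}
\begin{equation}\label{fujita}
f_*\omega_S=\cO_E\oplus V\oplus Q_1\oplus\dots\oplus Q_{g-r-1},
\end{equation}
where the $Q_i$ are nontrivial torsion line bundles and $V$ is indecomposable of degree $1$ and rank $r$. We call $r$ the {\it ample rank} of $f$. One has $r=1$ exactly when a canonical divisor contains a fiber.

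In \cite{Z} it is asserted that $r=1$ and $g\leq 5$ always hold, and that $f$ is isotrivial if $g>2$. Penegini \cite{Pe} completed the classification of the isotrivial pencils. Penegini and Polizzi \cite{PP} showed that $r$ is unbounded, so that $r=1$ is a hypothesis. Under this hypothesis they recovered the bound $g\leq 5$, but they also found non-isotrivial examples with $g=3$ and $K_S^2=6$. Thus the classification remained open even for the pencils considered in \cite{Z}. We carry it out here, starting from a bound on the genus of an arbitrary pencil.

\medskip\noindent
{\bf Theorem [1]} {\it If $r=1$ then $g\leq 4$. If $r\geq 2$ then $4(g-1)\leq 9r$.}

\medskip
The bounds are attained for $r=1$ and $r=2$. Our main result is the following.

\medskip\noindent
{\bf Theorem [2]} {\it Every irrational pencil with $r=1$ is of one of the following types, and all five types occur.
\begin{itemize}
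\item[(a)] $g=2$, $K_S^2=4$. The canonical model of $S$ is a double cover of a product $E\times E'$ of elliptic curves, branched on a curve in twice the product principal polarization.
\item[(b)] $g=3$, $K_S^2=6$, $d=2$. The pencil is not isotrivial and has no multiple fiber.
\item[(c)] $g=3$, $K_S^2=7$, $d=2$. The pencil is not isotrivial and has one double fiber.
\item[(d)] $g=3$, $K_S^2=8$. The pencil is isotrivial with two double fibers, and $S$ is a free quotient of a product of two curves of genus $3$ by $(\Z/2)^2$.
\item[(e)] $g=4$, $K_S^2=8$, $d=2$. The pencil is not isotrivial, and $S$ is one of the two rigid surfaces of Polizzi, Rito and Roulleau. Both of them carry such a pencil.
\end{itemize}
The pencils of types (b), (c), (d) are exactly those constructed in Definition \ref{datum}.}

\medskip
Types (a) and (d) are those of \cite{Z}, and examples of type (b) are in \cite{PP}. What we add are the pencils (c) and (e), the construction of all the pencils of genus $3$ with $r=1$, and the completeness of the list. We do not claim new surfaces: those in (e) come from \cite{PRR}, and those in (c) have the invariants and the Albanese degree of Rito's surfaces \cite{Ri}, \cite{PePi}. After an \'etale base change a pencil of type (e) has relative irregularity $3$, like Pirola's counterexample \cite{Pi1} to Xiao's conjecture.

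When $r=1$, the Jacobian of $F$ is isogenous to the product of a fixed abelian variety and an elliptic curve. The gluing of the two factors puts a level structure on the elliptic curve, and $\chi(\cO_S)=1$ leaves very few levels. This use of modular curves goes back to Xiao \cite{X1} in genus $2$; see also \cite[\S 3]{DJZ}. In genus $4$ we combine it with adjoint forms in the sense of \cite{CP}, \cite{PZ}, and in genus $3$ with Barth's pencils on abelian surfaces \cite{Ba}.

We do not classify the pencils with $r\geq 2$. That would require the classification of all the surfaces $S$ with $A$ non-simple, and for these pencils we prove only Theorem [1].

\section{Proof of theorem [1]}

We write $K=K_S$. Recall that $K^2\leq 9$, and that if $K^2=9$ then $S$ is a ball quotient, so all its curves have geometric genus at least $2$.

Let $\wE\to E$ be the smallest \'etale cover on which all the $Q_i$ become trivial, let $\Delta$ be its (abelian) Galois group, and put $\wS=S\times_E\wE$. We denote by $dx$ the pull-back of a nonzero $1$-form on $E$. By (\ref{fujita}), $q(\wS)=g-r+1$. Hence any complement $W$ of $\mathbb C\,dx$ in $H^0(\wS,\Omega^1)$ has dimension $g-r$, and it restricts injectively to $F$.

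\begin{lemma}\label{cdf}
Assume $g-1>2r$. Then the wedge product does not vanish identically on any such $W$, and $F$ is not hyperelliptic.
\end{lemma}
\begin{proof}
If it vanishes, then by the Castelnuovo--de Franchis theorem $W$ is pulled back from a curve of genus at least $g-r$, and $F$ dominates this curve. The degree is not $1$, since not all the $1$-forms of $F$ extend to $\wS$. The Hurwitz formula gives $g-1\geq 2(g-r-1)$, against the assumption.

If $F$ is hyperelliptic, take for $W$ the anti-invariant forms of the relative hyperelliptic involution. Their wedge products descend to a ruled surface, so they vanish.
\end{proof}

Let $Z$ be the divisorial part of the zero locus of $f^*V\to\omega_S$. Since $V$ is stable of slope $1/r$, by \cite[Lemma 3]{X2} the $\mathbb Q$-divisor
$$M=K-Z-\tfrac1r F$$
is nef. If $r=1$ then $K-Z$ is linearly equivalent to a fiber. Let $Z_h=\sum m_i\Gamma_i$ be the horizontal part of $Z$ and set
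$$w=\frac{KF}{r}=\frac{2g-2}{r},\qquad \nu=\frac{MF}{r},\qquad \xi=\frac{ZF}{r},\qquad k=KZ_h .$$
Then $w=\nu+\xi$.

\begin{lemma}\label{num}
We have $K^2\geq w+k+\nu$ and $\xi\leq k(k+1)$. If $K^2=9$ and $k\leq 3$, then $\xi\leq\max(0,2k-2)$.
\end{lemma}
\begin{proof}
The first inequality follows from $K^2=w+KZ+KM$ and $KM=M^2+MZ+\nu$. Next, $K\Gamma_i\geq m_i\Gamma_i^2+F\Gamma_i/r$, so by adjunction
\begin{equation}\label{gamma}
0<F\Gamma_i/r\leq (m_i+1)K\Gamma_i-m_i\,(2p_a(\Gamma_i)-2).
\end{equation}
Since $\Gamma_i$ dominates $E$, we have $p_a(\Gamma_i)\geq 1$. Hence $K\Gamma_i\geq 1$ and $m_i\leq k$. Multiplying (\ref{gamma}) by $m_i$ and adding up, we get $\xi\leq (k+1)k$.

If $K^2=9$ then $p_a(\Gamma_i)\geq 2$, and (\ref{gamma}) forces $K\Gamma_i\geq 2$. For $k\leq 3$, either $Z_h=0$, or $Z_h$ is reduced and irreducible and $\xi\leq 2k-2$.
\end{proof}

\begin{proposition}\label{four}
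If $r=1$ and $g\geq 4$, then $g=4$, $K^2=8$ and $K\sim 2\Gamma+F_0$, where $F_0$ is a fiber and $\Gamma$ is a smooth elliptic curve with $\Gamma F=3$.
\end{proposition}
\begin{proof}
Here $\nu=0$ and $\xi=w\geq 6$, so $k\leq K^2-6$. The last part of \ref{num} excludes $K^2=9$. Hence $k\leq 2$ and $\xi\leq 6$, so $g=4$, $k=2$, $K^2=8$, and the inequalities used in \ref{num} are equalities. This gives $Z_h=2\Gamma$ with $p_a(\Gamma)=1$; the curve $\Gamma$ is smooth because it is irrational. It also gives $KZ_v=\Gamma Z_v=0$ for $Z_v=Z-Z_h$. Then $Z_v^2=(K-2\Gamma-F)Z_v=0$, and $Z_v=0$ by the index theorem.
\end{proof}

\begin{proposition}
If $r\geq 2$ then $w\leq 9/2$.
\end{proposition}
\begin{proof}
Suppose $w>9/2$. By \ref{cdf}, $F$ is not hyperelliptic. The special divisor $(K-Z)|_F$ has degree $r\nu$ and at least $r$ sections, and $2\leq r<g$. By Clifford's theorem $r\nu\geq 2r-1$, so $\nu\geq 3/2$. Now \ref{num} gives
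$$K^2>6+k\qquad\text{and}\qquad K^2\geq 2w+k-\xi>9+k-\xi .$$
If $K^2\leq 8$ we get $k\leq 1$ and $\xi>k+1$. If $K^2=9$ we get $k\leq 2$ and $\xi>k$. Both contradict \ref{num}.
\end{proof}

The two propositions prove Theorem [1].

\begin{remark}{\rm
The surface $(C\times F)/G$ of \cite{Pe} with $G$ dihedral of order $8$ and $g(F)=5$ has $r=2$. Indeed $f_*\omega_S$ splits according to the irreducible summands of the $G$-module $H^0(F,\omega_F)$, so $r\leq 2$, and $r\neq 1$ by \ref{four}. Thus the bound is sharp for $r=2$.}
\end{remark}

\section{The level structure of a pencil with $r=1$}

From now on $r=1$. Let $E^\circ\subset E$ be the set of regular values of $f$, and for $t\in E^\circ$ let $(J_t,\Theta)$ be the Jacobian of $F_t$. By the theorem of the fixed part, applied to $\wS\to\wE$, there is an abelian subvariety $P\subset J_t$ of dimension $g-1$ which does not vary with $t$. The monodromy of $f$ acts on $(P,\Theta|_P)$ through a faithful action of $\Delta$. In particular {\it the local monodromies act trivially on $P$}. The identity component $P_1$ of $P^\Delta$ is an elliptic curve, namely the image of $\mathrm{Pic}^0(A)$.

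Let $T_t\subset J_t$ be the elliptic curve complementary to $P$ and put $n=\Theta\cdot T_t$. Since $\Theta$ is irreducible, every elliptic curve in $J_t$ has degree at least $2$, so $n\geq 2$. By \cite[\S 12.1]{BL} the polarization $\Theta|_P$ has type $(1,\dots,1,n)$ and its kernel is
\begin{equation}\label{glue}
K(\Theta|_P)=P\cap T_t=T_t[n].
\end{equation}
The bundle $f_*\omega_S$ is the upper canonical extension of the Hodge bundle \cite[Theorem 2.6]{Ko}. It is therefore the sum of a flat bundle coming from $P$ and of a line bundle coming from the curves $T_t$, which must be $V$. So the line $V_t\subset H^0(F_t,\omega_{F_t})$ is spanned by the pull-back of a $1$-form under the map $F_t\to J_t/P$, which has degree $n$.

By (\ref{glue}), the monodromy group $H\subset\SL_2(\Z/n)$ of $T_t[n]$ is a quotient of $\Delta$. We write $\pm H$ for the group generated by $H$ and $-1$.

\begin{lemma}\label{level}
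Assume $n\geq 3$. Then the function $t\mapsto j(T_t)$ has degree $12$. If moreover $\Delta$ is cyclic of order $N\in\{1,2,3,4,6\}$, one of the following holds:
\begin{itemize}
\item[i)] $n=3$, $|{\pm H}|\geq 4$ and $N\geq 3$;
\item[ii)] $n=4$, $|{\pm H}|\geq 8$ and $N\in\{4,6\}$;
\item[iii)] $n=6$, $|{\pm H}|=12$ and $N=6$.
\end{itemize}
\end{lemma}
\begin{proof}
The local monodromies of the family $T_t$ are trivial modulo $n\geq 3$. Hence the associated elliptic surface is semistable and
\begin{equation}\label{degj}
\deg j=12\deg f_*\omega_{S/E}=12 .
\end{equation}
The map $j$ factors through $X(n)/H$, where $X(n)$ is the modular curve of level $n$. If $\mu$ is the degree of $E\to X(n)/H$, then
$$\mu\,|\SL_2(\Z/n)|=12\,|{\pm H}|\leq 24N\leq 144 .$$
The order of $\SL_2(\Z/n)$ is $24$, $48$, $120$, $144$ for $n=3,4,5,6$, and exceeds $144$ for $n\geq 7$. For $n\leq 5$ the curve $X(n)$ is rational, so $\mu\geq 2$. The list follows; in i) we use that $-1$ is the only involution of $\SL_2(\Z/3)$.
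\end{proof}

Let $E'$ be the fiber of $A\to E$. It is connected, and $F\to E'$ has degree $d$.

\begin{lemma}\label{opt}
If $f$ has no multiple fiber then $\Theta\cdot P_1=d$.
\end{lemma}
\begin{proof}
In this case the sequence $\pi_1(F)\to\pi_1(S)\to\pi_1(E)\to 1$ is exact \cite{X3}, so $H_1(F,\Z)\to H_1(E',\Z)$ is onto. Thus $\mathrm{Pic}^0(E')\to P_1$ is an isomorphism, and $\Theta$ pulls back to a polarization of degree $d$.
\end{proof}

\section{Proof of theorem [2]}

By Theorem [1] we have $g\leq 4$. We treat $g=2$ and $g=4$ first.

\head{Pencils of genus 2}

This case is in \cite{Z}; we include a short proof.

\begin{proposition}\label{two}
The pencils of genus $2$ are those of type (a).
\end{proposition}
\begin{proof}
Here $\Delta$ is trivial, so $n=2$ by \ref{level}. A fibration of genus $2$ has no multiple fiber, so $d=\Theta\cdot P=2$ by \ref{opt}. Let $R\in|2D|$ be the branch curve of $\alpha$. Then $D$ is ample and $DE'=1$. The horizontal part of $R$ is a bisection, so it has at most double points, and at such a point it is not tangent to the fiber. Hence $R$ has only simple singularities. It follows that $D^2=2\chi(\cO_S)=2$ and $K^2=2D^2=4$. A principal polarization with $DE'=1$ is a product.

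Conversely, these double covers have $p_g=q=2$, and $g=2$ forces $r=1$.
\end{proof}

\head{Pencils of genus 4}

Let $\Gamma$ be as in \ref{four}. The line $V_t$ is spanned by a form with divisor $2\Gamma|_{F_t}$. So $F_t\to J_t/P$ has ramification points of index $3$, and $n\geq 3$. By \ref{level}, $f$ is not isotrivial. Since $\Gamma\to E$ is \'etale, $f$ has no multiple fiber.

Choose a $\Delta$-invariant complement $W$, with a basis of eigenforms $\eta_0,\eta_1,\eta_2$ of characters $1,\chi_1,\chi_2$. The characters $\chi_1,\chi_2$ correspond to $Q_1,Q_2$; they are nontrivial and generate the dual of $\Delta$.

\begin{lemma}\label{adjoint}
We have $\chi_2=\chi_1^{\pm 1}$.
\end{lemma}
\begin{proof}
There is an invariant decomposition $H^0(\wS,\omega_{\wS})=(dx\wedge W)\oplus U$, where $U$ is the space of sections of the pull-back of $V$. With indices modulo $3$, write
$$\eta_{i+1}\wedge\eta_{i+2}=dx\wedge v_i+u_i,\qquad v_i\in W,\quad u_i\in U .$$
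Any three sections of a bundle of rank $2$ satisfy $\sum(\eta_{i+1}\wedge\eta_{i+2})\otimes\eta_i=0$. We restrict this identity to a general fiber $F_t$. If $\sigma$ spans $V_t$, we get
\begin{equation}\label{quadric}
\sum v_i\eta_i+\sigma\sum c_i\eta_i=0\quad\text{in }H^0(F_t,\omega_{F_t}^{2}),
\end{equation}
where the constants $c_i$ are given by $u_i=c_i\,dx\wedge\sigma$ along $F_t$.

Suppose $\chi_2\neq\chi_1^{\pm1}$. Comparing characters we find $v_0=0$, $v_1=\lambda\eta_2$ and $v_2=\lambda'\eta_1$ for some constants $\lambda,\lambda'$. By (\ref{quadric}), $(\lambda+\lambda')\eta_1\eta_2$ vanishes on $2\Gamma|_{F_t}$.

The divisor of $dx\wedge\eta_i$ descends to $S$, and $\Gamma$ is irreducible. Hence $\eta_i$ vanishes to the same order at the three points of $\Gamma\cap F_t$. This order is at most $1$, because $\eta_i\notin V_t$. It cannot be $1$ for both $\eta_1$ and $\eta_2$, since a divisor of degree $3$ on $F_t$ cannot have three independent sections $\sigma,\eta_1,\eta_2$. Therefore $\lambda+\lambda'=0$.

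Now (\ref{quadric}) gives $c_i=0$ on the general fiber, that is, $u_i=0$ for all $i$. Then the three forms $\eta_0+\lambda\,dx$, $\eta_1$, $\eta_2$ have vanishing wedge products, contradicting \ref{cdf}.
\end{proof}

\begin{lemma}\label{dtwo}
We have $d=2$.
\end{lemma}
\begin{proof}
In $\mathrm{NS}(A)$ we have $2c_1(\alpha_*\omega_S)=\alpha_*K=2\alpha_*\Gamma+dE'$. The class of $E'$ is primitive, so $d$ is even.

By \ref{adjoint}, $\Delta$ is cyclic, of order $N>1$ say. The eigenvalues of a generator $\delta$ on $H_1(P,\mathbb Q)$ are $1,\zeta,\bar\zeta$, with $\zeta$ a primitive $N$-th root of unity. So $N\in\{2,3,4,6\}$. The cyclotomic polynomial $\Phi_N(\delta)$ kills $P_2=(\delta-1)P$. On $P_1$ it is multiplication by $p=\Phi_N(1)$, which equals $2,3,2,1$ respectively.

The complement of $P_1$ in $J_t$ is $P_2+T_t$, and by \ref{opt} it meets $P_1$ in $P_1[d]$. So every $a\in P_1[d]$ can be written as $a=a'+a''$, with $a'\in P_2$ and $a''\in P\cap T_t=T_t[n]$. Applying $\Phi_N(\delta)$ gives $pa\in T_t[n]$. Setting $e=d/\gcd(d,p)$, we obtain $P_1[e]\subset T_t[n]$. Hence $e$ divides $n$, and $H$ acts trivially on $T_t[e]=P_1[e]$.

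Suppose $d\geq 4$, so that $e\geq 2$, and consider the cases of \ref{level}.
\begin{itemize}
\item If $n=3$, then $e=3$ and $H$ is trivial.
\item If $n=4$, then the cyclic group $H$ is trivial modulo $2$, so $|H|\leq 2$.
\item If $n=6$, then $p=1$, so $e=d=6$ and $H$ is trivial.
\end{itemize}
In each case $|{\pm H}|$ is smaller than \ref{level} allows.
\end{proof}

By the Main Theorem of \cite{PRR}, a surface with $p_g=q=2$, $K^2=8$ and $d=2$ is either a quotient of the bidisk, or one of two complex conjugate rigid surfaces. For the latter, the branch curve of $\alpha$ consists of four elliptic curves $R_1,\dots,R_4$, which meet pairwise transversally in two points $p_1,p_2$ and nowhere else.

\begin{proposition}\label{prr}
The surface $S$ has a pencil with $r=1$ and $g=4$ if and only if it is one of these two rigid surfaces.
\end{proposition}
\begin{proof}
A smooth \'etale quotient of the bidisk contains no elliptic curve. So the condition is necessary, by \ref{four} and \ref{dtwo}.

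Conversely, take $A$ and the $R_i$ as above, with origin $p_1$, and choose $D$ with $2D\sim\sum R_i$. Then $(D-R_1)^2=0$, $(D-R_1)R_1=3$ and $(D-R_1)R_i=1$ for $i\geq 2$. Hence $D-R_1$ is numerically equivalent to an elliptic subgroup $E'\subset A$. The restriction to $E'$ of
$$2(D-R_1)\sim R_2+R_3+R_4-R_1$$
is three times the origin minus a subgroup of order $3$, so it is trivial. After twisting $D$ by a $2$-torsion point of $\mathrm{Pic}^0(A)$, we may assume that $D-R_1$ is trivial on $E'$. Then $D-R_1$ is linearly equivalent to a fiber of $A\to A/E'$.

Let $\alpha:S\to A$ be the canonical resolution of the double cover given by $D$, and let $Z_1,Z_2$ be the curves over $p_1,p_2$. We have $\chi(\cO_S)=D^2/2-2=1$ and $\alpha^*R_1=2\Gamma+Z_1+Z_2$, with $\Gamma$ elliptic and $\Gamma^2=-1$. Therefore
$$K\sim\alpha^*D-Z_1-Z_2\sim 2\Gamma+F_0,$$
where $F_0$ is a fiber of $S\to A/E'$. This fibration has genus $4$, because $2DE'=6$. It follows that $K$ is nef and $K^2=8$.

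A surface with $p_g=q\geq 3$ and $K^2=8$ is an \'etale quotient of a product of curves of genus at least $2$ \cite{De}, \cite{HP}, \cite{Pi2}, and cannot contain $\Gamma$. So $p_g=q=2$. Thus $S$ is one of the two rigid surfaces, and the pencil has $r=1$. Complex conjugation gives a pencil on the other one.
\end{proof}

\head{Pencils of genus 3}

Now $\Delta$ is cyclic, generated by an automorphism $\delta$ of the surface $P$ with eigenvalues $1$ and $\zeta\neq 1$. Its order $N$ is $2$, $3$, $4$ or $6$. Let $B=J_t/T_t$ be the dual of $P$. The push-forward of $F_t$ to $B$ is the dual polarization, again of type $(1,n)$. This class is primitive, so $F_t$ maps birationally onto its image, which has arithmetic genus $n+1$.

\begin{lemma}\label{split}
Let $X$ be either of the polarized surfaces $P$ and $B$. Let $X_1$ be the identity component of $\ker(\delta-1)$, let $X_2=(\delta-1)X$, let $a_i$ be the degree of $X_i$, and put $\kappa=|X_1\cap X_2|$. Then:
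\begin{itemize}
\item[i)] $a_1,a_2\geq 2$ and $a_1a_2=n\kappa$;
\item[ii)] $\kappa$ divides $4,3,2,1$ for $N=2,3,4,6$ respectively;
\item[iii)] the kernel $I$ of $X_1\times X_2\to X$ is an isotropic subgroup of $X_1[a_1]\times X_2[a_2]$, and the kernel of the polarization of $X$ is $I^\perp/I$.
\end{itemize}
\end{lemma}
\begin{proof}
The polarization is $\delta$-invariant, so it pulls back to the product polarization of degrees $(a_1,a_2)$. This gives iii) and the equality in i). We know that $a_i\geq 2$ for $P$; for $B$, the number $a_i$ is the degree of $F_t\to B/X_i$. Finally $X_1\cap X_2$ consists of fixed points of $\delta$ on $X_2$, whence ii).
\end{proof}

For $X=B$ we call the two curves $B_1$ and $B_2$.

The image of $F_t$ lies canonically in the torsor $\mathrm{Pic}^1(F_t)/T_t$ and defines an ample line bundle there. Fix a line bundle $L$ on $B$ in the same class. Locally on $E^\circ$ we can identify the torsor with $B$ so that this bundle becomes $L$, and the identification is unique up to a translation in the finite group $K(L)$. So the monodromy of $f$ gives a finite group $G$ of automorphisms of the variety $B$ which preserve $|L|$. Their linear parts form the group $\Delta$.

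Let $C\to E$ be the associated $G$-cover of smooth projective curves. Its inertia groups consist of translations. The images of the fibers give an equivariant morphism $u:C\to|L|$, and $S$ is birational over $E$ to
\begin{equation}\label{model}
\{(a,c)\in B\times C\mid a\in u(c)\}/G .
\end{equation}

\begin{proposition}\label{ntwo}
We have $n=2$.
\end{proposition}
\begin{proof}
{\it First step: $n\leq 3$.} In cases ii) and iii) of \ref{level}, Lemma \ref{split} for $X=P$ gives $a_1a_2\leq 8$. So one of the $a_i$ is $2$. Then $\delta^{N/2}=(1,-1)$ acts as $\pm1$ on $X_1[a_1]\times X_2[a_2]$, hence on $K(\Theta|_P)=T_t[n]$. This gives $|{\pm H}|\leq N\leq 6$, a contradiction.

\smallskip\noindent
{\it Second step: the linear system for $n=3$.} Suppose $n=3$, so $N\neq 2$, and apply \ref{split} to $B$. We have $a_1a_2=3\kappa$ with $\kappa\leq 3$, and $\kappa$ divides both $a_i$ by iii). The only solution is $N=\kappa=a_1=a_2=3$.

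On $B_1\times B_2$ the sections of $L$ are then spanned by $x_0y_0$, $x_1y_1$, $x_2y_2$. Here $(x_i)$ and $(y_i)$ are suitably ordered bases of complete linear systems of degree $3$ on $B_1$ and $B_2$, made of eigenvectors for the translations by $B_1\cap B_2$. The divisors of the $x_i$ are three distinct orbits of this group, so they are reduced and disjoint. The same holds for the $y_i$. In particular $|L|$ has no base points.

For general $c$ the curve $u(c)$ has arithmetic genus $4$ and geometric genus $3$, so it has exactly one singular point $s(c)$. This defines an equivariant morphism $s:C\to B$. Nonzero translations have no fixed points, so the inertia groups are trivial. Thus $C$ is elliptic and $G$ acts on it by translations. By equivariance $\delta$ fixes the image of the differential of $s$. Hence $s(C)$ is a point or a translate of $B_1$.

\smallskip\noindent
{\it Third step: $s$ is constant.} At a singular point of a member of $|L|$, the determinant
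$$\det\big(x_iy_i,\ x_i'y_i,\ x_iy_i'\big)_{i=0,1,2}
=x_0x_1x_2\sum_i \beta_i\Big(\log\frac{x_{i+2}}{x_{i+1}}\Big)',\qquad \beta_i=y_i'y_{i+1}y_{i+2},$$
vanishes. Primes denote derivatives in local trivializations. Suppose that it vanishes identically on $B_1\times\{y\}$. Taking residues, we get $\beta_0=\beta_1=\beta_2$ at $y$. If some $y_i$ vanishes at $y$, exactly one of the three numbers is nonzero. If none does, their equality says that $(y_0:y_1:y_2)$ is not an immersion at $y$. Both cases are absurd, so $s$ is constant.

\smallskip\noindent
{\it Fourth step: conclusion.} The group $G$ fixes the point $s(C)$, so $G\cong\Delta$ has order $3$. By \ref{level} the function $j$ has degree $36$ on $C$. In particular $u$ is not constant, so it maps $C$ onto the pencil of the members of $|L|$ which are singular at $s(C)$.

This pencil gives a fibration of genus $3$ over $\PP^1$ on a blow-up of $B$. The direct image of its relative canonical sheaf has degree $\chi(\cO_B)+2=2$. Its Jacobians contain $P$ with trivial monodromy, and $n=3$. So the proof of (\ref{degj}) applies, and $j$ has degree $24$ on $\PP^1$. We get $36=24\deg u$, which is impossible.
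\end{proof}

Apply \ref{split} to $B$ with $n=2$. By i) and iii), $\kappa\neq 1,3$. If $\kappa=4$, then $\{a_1,a_2\}=\{2,4\}$ and $I$ is the graph of an isomorphism $B_1[2]\to B_2[2]$. This is not isotropic, since the commutator pairing on the $2$-torsion is nondegenerate in degree $2$ and trivial in degree $4$. Therefore
\begin{equation}\label{222}
\kappa=a_1=a_2=2 .
\end{equation}

\head{Construction}

We describe the pairs $(B,L)$ satisfying (\ref{222}). Let $B_1,B_2$ be elliptic curves with points $\epsilon_i\in B_i$ of order $2$, and put
$$B=(B_1\times B_2)/\langle(\epsilon_1,\epsilon_2)\rangle .$$
As in the second step above, the sections of $L$ are spanned by two products $x_0y_0$, $x_1y_1$ of eigenvectors. So $|L|=\PP^1$ is the pencil of the level curves of
$$z=z_1z_2,$$
where $z_1=x_1/x_0$ and $z_2=y_1/y_0$ are functions of degree $2$ on $B_1$ and $B_2$ which change sign under the translation by $\epsilon_i$.

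The pencil has four simple base points. The members $z=0,\infty$ are reducible with normal crossings. The others are singular only where $dz_1=dz_2=0$, and there they have nodes. Blowing up the base points we get a fibration $\widehat B\to\PP^1$ in stable curves of genus $3$, with relative invariants
\begin{equation}\label{barth}
\chi_{\widehat B/\PP^1}=2,\qquad K^2_{\widehat B/\PP^1}=12 .
\end{equation}
It is not isotrivial, since it has singular fibers.

Let $\cG$ be the group of the automorphisms of the variety $B$ which preserve $|L|$ and whose linear part is the identity on $B_1$. Its translations form the group $K(L)\cong(\Z/2)^2$, which acts faithfully on $|L|$. One of them is the translation $\tau$ by $\epsilon_1$, acting as $z\mapsto -z$. The covering involution of $z_2$ gives an element $\iota\in\cG$ which acts trivially on $|L|$.

The quotient $\cG/K(L)$ embeds in the stabilizer of $\epsilon_2$ in $\mathrm{Aut}(B_2,0)$, which has order $2$ or $4$. In the first case $\cG=K(L)\times\langle\iota\rangle$. In the second, which we call {\it harmonic}, we can write
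$$B_2:\ y^2=z_2^4-1,\qquad \epsilon_2:(z_2,y)\mapsto(-z_2,-y).$$
Then $(z_2,y)\mapsto(\sqrt{-1}\,z_2,y)$ gives an element $\rho\in\cG$ with $\rho^2=\iota\tau$. So $\cG$ has order $16$, and it acts on $\PP^1$ through the dihedral group $\cG/\langle\iota\rangle$ of order $8$. The commutator subgroup of $\cG$ consists of translations and maps onto that of the dihedral group, so it equals $\langle\tau\rangle$.

\begin{definition}\label{datum}
A {\rm datum} consists of a pair $(B,L)$ as above and of:
\begin{itemize}
\item[i)] a subgroup $G\subset\cG$ not contained in $K(L)$;
\item[ii)] a connected $G$-cover $C\to E$ of an elliptic curve, with $b\leq 2$ branch points and with inertia groups in $K(L)$;
\item[iii)] an equivariant morphism $u:C\to|L|$ of degree $(2-b)|G|/4$, whose image is a smooth member if $b=2$.
\end{itemize}
The {\rm pencil of the datum} is $S\to E$, where $S$ is the minimal resolution of $(\widehat B\times_{\PP^1}C)/G$.
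\end{definition}

\begin{theorem}\label{three}
The pencils with $g=3$ and $r=1$ are exactly the pencils of data. The values $b=0,1,2$ give the types (b), (c), (d) respectively, and they all occur. If $b=1$, then $B_2$ is harmonic and $G=\cG$.
\end{theorem}
\begin{proof}
{\it The invariants.} Take $G$ and $C$ as in i) and ii), with any number $b$ of branch points, and any equivariant $u$ whose general value is a smooth curve. The surface $Y=\widehat B\times_{\PP^1}C$ has only rational double points. The group $G$ acts freely on $Y$, since an element with a fixed point on $C$ is a translation. The minimal resolution $S$ of $Y/G$ is relatively minimal over $E$, so it is minimal of general type. The inertia groups have order $2$. Hence $S\to E$ has exactly $b$ multiple fibers, all double, and $g(C)-1=b|G|/4$. From (\ref{barth}) we get
$$\chi(\cO_S)=\frac{2\deg u}{|G|}+\frac b2,\qquad K_S^2=\frac{12\deg u}{|G|}+4b .$$
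So $\chi(\cO_S)=1$ if and only if $\deg u=(2-b)|G|/4$, and then $b\leq 2$ and $K_S^2=6+b$. By (\ref{model}), \ref{ntwo} and (\ref{222}), every pencil with $g=3$ and $r=1$ therefore comes from a datum.

\smallskip\noindent
{\it The converse for $b\leq 1$.} Here $u$ is not constant, so the pencil is not isotrivial. The $1$-forms on the resolution of $Y$ are then those of $B$ and of $C$. By i), $G$ fixes only a line in $H^0(B,\Omega^1)$. Hence $p_g=q=2$ and $\alpha$ is surjective. The forms of $B$ give a flat summand of rank $2$ of $f_*\omega_S$, so $r=1$.

If $b=1$, the inertia group is generated by a commutator, so it is $\langle\tau\rangle$. Thus for $b\leq 1$ the group $G$ acts on $B/B_2$ by translations, and the inertia acts trivially. It follows that $((B/B_2)\times C)/G$ is an abelian surface. The surface $S$ maps to it with degree $LB_2=2$, so $d=2$.

\smallskip\noindent
{\it The converse for $b=2$.} Here $Y=F\times C$, and $G$ fixes a point of $\PP^1$ other than $0$ and $\infty$. The stabilizer of such a point in $\cG$ contains $\iota$ and has order at most $4$. Since $G$ contains a nonzero translation and satisfies i), it is generated by this translation and $\iota$. Thus $G\cong(\Z/2)^2$ and $g(C)=3$. The curve $F/G$ is a quotient of $F/\iota=B/B_2$ by translations, so it is elliptic. Hence $p_g=q=2$ and $\alpha$ is surjective, and $r=1$ as before.

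\smallskip\noindent
{\it Existence.} For $b=0$, take an elliptic curve $C$ and a map $u:C\to\PP^1$ of degree $2$. The group $C[2]$ acts on $\PP^1$ as a Klein group, which we identify with the image of $K(L)$. Take for $G$ a complement of $\langle\iota\rangle$ in $K(L)\times\langle\iota\rangle$ different from $K(L)$.

For $b=2$ we have the surfaces of \cite[Theorem 2]{Z}, which have $r=1$ by \cite{PP}.

Let $b=1$. Then $G$ is not abelian, so we are in the harmonic case. If $\overline G$ is the image of $G$ in $\mathrm{Aut}(\PP^1)$, then $E\to\PP^1/\overline G$ has degree $|\overline G|/4$. This is at least $2$, so $|\overline G|=8$. Then $G$ contains $\rho$ or $\iota\rho$, hence $\rho^2=\iota\tau$. It also contains $\tau$, so $G=\cG$.

To construct such a datum, put $\overline G=\cG/\langle\iota\rangle$. The map $\PP^1\to\PP^1/\overline G$ has three branch points, of orders $2,2,4$. Let $E$ be the double cover of $\PP^1/\overline G$ branched at these points and at any fourth one, and let $o\in E$ lie over the point of order $4$. The normalized pull-back of $\PP^1$ is a $\overline G$-cover of $E$ branched only at $o$, with inertia of order $2$. It is connected, because of the fourth point.

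The group $\pi_1(E\setminus\{o\})$ is free, so the monodromy of this cover lifts to $\cG$. A loop around $o$ is a commutator, so it goes to $\tau$. The lift is onto by the argument just given. The resulting $\cG$-cover $C$ has an equivariant map of degree $4$ to $\PP^1$, as required.
\end{proof}

Theorem [2] follows from \ref{four}, \ref{two}, \ref{prr} and \ref{three}.

\end{document}
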